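\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RD}{\mathbf{R}}
\newcommand{\G}{\Gamma}
\newcommand{\Geq}{\Gamma^{\mathrm{equi}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ms}{\mathscr}
\newcommand{\cl}{\mathcal}
\newcommand{\fr}{\mathfrak}

\title[Standard Modules as de Rham Complexes]{Standard Modules on Partial Flag
Varieties\\ as de Rham Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kitchen's extension of the duality theorem of Hecht, Mili\v ci\'c, Schmid and
Wolf identifies the cohomology of a standard $\ms{D}$-module on a partial flag
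variety with the equivariant Zuckerman functor of a generalized Verma module.
We give a short proof, in the equivariant derived category with fixed
infinitesimal character. The Verma module defines a flat homogeneous bundle on
the $K$-orbit, and both sides of the theorem are the de Rham cohomology of this
bundle.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Kitchen \cite{k}. For a
Harish-Chandra pair $(\fr{g},K)$, a $K$-orbit in a partial flag variety of
$\fr{g}$ produces Harish-Chandra modules in two ways. One can take the
cohomology of a $\ms{D}$-module direct image from the orbit, or one can apply
the Zuckerman functor for the stabilizer of a point. The theorem says that the
results agree. We show that a single complex computes both.

\subsection{Main Theorem}

Let $X$ be the full flag variety of $\fr{g}$, and let $p:X\to X_\theta$ be its
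projection to the partial flag variety of type $\theta$. Fix a $K$-orbit
$i:Q\to X_\theta$ of dimension $d_Q$ and a point $x\in Q$, with parabolic
subalgebra $\fr{p}$ and stabilizer $S\subset K$. Let $\rho_\theta$ and $\rho_n$
be the half-sums of the positive roots in a Levi factor and in the nilradical
of $\fr{p}$. The homogeneous twisted sheaves of differential operators (tdo's)
$\ms{D}_\lambda$ on $X_\theta$ are indexed by the characters $\lambda$ of
$\fr{p}$. The algebra $\cl{U}(\fr{g})$ acts on $\ms{D}_\lambda$-modules through
its quotient $\cl{U}_{[\lambda-\rho_\theta]}$ with infinitesimal character
$[\lambda-\rho_\theta]$.

Let $\tau$ be a connection on $Q$ compatible with $\lambda+\rho_n$. We let
$\fr{p}$ act on its geometric fiber $T_x\tau$ by $\lambda+\rho_n$, and put
\[
Z=T_x\tau\otimes\wedge^{\mathrm{top}}(\fr{g}/\fr{p}),\qquad
M=\mathrm{ind}_{\fr{p},S}^{\fr{g},S}(Z)
 =\cl{U}(\fr{g})\otimes_{\cl{U}(\fr{p})}Z .
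\]
In \cite{k}, the space $\fr{g}/\fr{p}$ is written as the opposite nilradical
$\bar{\fr{n}}_x$.

When $X_\theta=X$ and $K$ comes from a real form, $Q$ is affinely embedded and
$i_+\tau$ is a single sheaf. The duality theorem \cite[Theorem 4.3]{hmsw} can
then be written as
$\mathrm{H}^n(X,i_+\tau)\simeq\RD^{d_Q+n}\G_{K,S}(M)$. Chang \cite{c} gave a
version for partial flag varieties. On these varieties $i_+\tau$ is in general
a complex, and Kitchen's theorem describes the cohomology of the whole complex.

\begin{thm}[Main Theorem, {\cite[Theorem 1.2]{k}}]\label{main}
For every $\lambda$, $Q$ and $\tau$ as above, there is an isomorphism
\begin{equation}\label{iso}
\RD\G(X,p^\circ i_+\tau)\simeq\Geq_{K,S}(M)[d_Q]
\end{equation}
in the equivariant derived category
$\mathrm{D^b}(\cl{U}_{[\lambda-\rho_\theta]},K)$, and a convergent spectral
sequence
\begin{equation}\label{ss}
\mathrm{H}^a(X,p^\circ\RD^b i_+\tau)\Longrightarrow
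\RD^{d_Q+a+b}\G_{K,S}(M).
\end{equation}
\end{thm}

Earlier proofs of such results are of two kinds. In \cite{hmsw}, and in
Oshima's extension \cite{o} to general homogeneous spaces and inducing modules,
each side is computed from its own resolution, and an isomorphism between the
two resulting complexes is constructed. Those theorems concern the individual
cohomology modules. Mili\v ci\'c and Pand\v zi\'c \cite{mp} instead construct a
Zuckerman functor for equivariant complexes of $\ms{D}$-modules. Following
them, Kitchen obtains \eqref{iso} by proving that such a functor commutes with
direct image, inverse image and global sections, and that it recovers $\tau$
from its fiber.

Our proof uses neither a second resolution nor a geometric Zuckerman functor.
Spread $M$ out to a homogeneous bundle on $Q$. Both $K$ and $\fr{g}$ act on its
sections, so $\fr{k}$ acts in two ways, and the difference of the two actions
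is a flat connection. The de Rham cohomology of this connection is the
Zuckerman functor of $M$. But $M$ is also a fiber of $\ms{D}_\lambda$ tensored
with $Z$, and this makes the same de Rham complex a resolution of the standard
sheaf. The differential and the homotopies are determined by the two actions,
so the only identification to be checked is that of one fiber.

The ingredients have precedents. The passage from $Q$ to the affine variety
$K/L$, for $L$ a Levi factor of $S$, is taken from \cite{hmsw} and \cite{o}.
The identity \eqref{key} for the difference of the two actions is due to
Mili\v ci\'c and Pand\v zi\'c (see \cite[Lemma 1.3.1]{p}), as is the reduction
of the classical Zuckerman functors to $L$ \cite[Theorem 1.13]{mp}.
Proposition \ref{res} is a form of the Spencer resolution \cite[\S 1.5]{htt}.
Our contribution is to apply \eqref{key} to the transfer bimodule, which
exhibits the Spencer complex as the Zuckerman complex together with all of its
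equivariant structure.

\subsection{Contents of Paper}

Section 2 fixes the definitions. In \S 3 we write the Zuckerman functor as a de
Rham complex, and in \S 4 we show that this complex resolves the standard sheaf
and deduce the theorem. Apart from textbook facts, the proof quotes only the
explicit formula for Zuckerman functors of a reductive subgroup (Theorem
\ref{formula}), in which no $\ms{D}$-modules occur. No result of \cite{k} is
used.

\section{Twisted Differential Operators and Equivariant Complexes}

\subsection{Definitions}\label{defs}

The Lie algebra $\fr{g}$ is complex reductive. The linear algebraic group $K$
acts on it by inner automorphisms, and $\fr{k}$ is equivariantly embedded in
$\fr{g}$ so that the differential of this action is the adjoint action. We do
not assume that $K$ is connected or reductive. We abbreviate
\[
\ms{D}=\ms{D}_\lambda,\qquad \cl{A}=\cl{U}_{[\lambda-\rho_\theta]},\qquad
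\mu=\lambda+\rho_n,
\]
and write $\ms{O}$ and $\ms{T}$ for the structure sheaf and tangent sheaf of
$X_\theta$.

The sheaf $\ms{D}$ is generated by $\ms{O}$ and $\fr{g}$. An element of
$\fr{g}$ is a first order operator, whose symbol is the vector field by which
it acts on functions. If $\sum f_j\xi_j$ has zero symbol, where $f_j\in\ms{O}$
and $\xi_j\in\fr{g}$, then it equals the function
$y\mapsto\mu(\sum f_j(y)\xi_j)$. Here $\mu$ is transported by conjugation to
the parabolic at $y$. The order filtration $F_m\ms{D}$ has associated graded
algebra $\Sym\ms{T}$. The group $K$ acts on $\ms{D}$, and the differential of
this action is $D\mapsto[\xi,D]$.

\subsection{Equivariant Derived Categories}

We follow \cite{mp,p}; see also \cite{bl}. A \emph{weak $(\cl{A},K)$-module}
has an action $\pi$ of $\cl{A}$ and an algebraic action $\nu$ of $K$ for which
the $\cl{A}$-action map is $K$-equivariant. The operators
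\[
\omega(\xi)=d\nu(\xi)-\pi(\xi),\qquad \xi\in\fr{k},
\]
commute with $\cl{A}$, and they vanish exactly for $(\cl{A},K)$-modules. An
\emph{equivariant complex} is a complex of weak modules with anticommuting
$\cl{A}$-linear operators $\iota_\xi$ of degree $-1$, depending linearly and
$K$-equivariantly on $\xi\in\fr{k}$, such that
\begin{equation}\label{cartan}
d\iota_\xi+\iota_\xi d=\omega(\xi).
\end{equation}
An $(\cl{A},K)$-module is such a complex with $\iota_\xi=0$. The shift $[n]$
multiplies $d$ and $\iota_\xi$ by $(-1)^n$. Inverting quasi-isomorphisms gives
the category $\mathrm{D}(\cl{A},K)$. The same definitions apply to
quasi-coherent $\ms{D}$-modules.

For a closed subgroup $H\subset K$, the functor $\Geq_{K,H}$ is the right
adjoint of the restriction $\mathrm{D}(\cl{A},K)\to\mathrm{D}(\cl{A},H)$. The
classical Zuckerman functor $\G_{K,H}$ is the right adjoint of restriction from
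$(\fr{g},K)$-modules to $(\fr{g},H)$-modules.

Derived direct images and derived global sections of equivariant complexes
become the ordinary derived functors when $\nu$ and $\iota$ are forgotten. In
particular, on a bounded equivariant complex with acyclic terms they are
computed term by term.

\subsection{Direct Image}

The tdo $\ms{D}^i$ induced on $Q$ is generated by $\ms{O}_Q$ and $\fr{k}$. A
\emph{connection compatible with $\mu$} is a $K$-equivariant vector bundle
$\tau$ on $Q$ such that the Lie algebra of $S$ acts on $T_x\tau$ by $\mu$. The
differential of the $K$-action makes $\tau$ a $\ms{D}^i$-module. The transfer
bimodule is
\[
\ms{B}=i^{-1}\ms{D}\otimes_{i^{-1}\ms{O}}
\bigl(\Omega_Q^{d_Q}\otimes i^*{\wedge^{\mathrm{top}}}\ms{T}\bigr),
\]
where $\xi\in\fr{k}\subset\ms{D}^i$ acts on the right by
\begin{equation}\label{right}
(D\otimes w)\xi=D\xi\otimes w-D\otimes\xi w .
\end{equation}
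It is locally free over $\ms{D}^i$, so the direct image of $\tau$ is
\[
i_+\tau=\RD i_*\ms{N},\qquad \ms{N}=\ms{B}\otimes_{\ms{D}^i}\tau .
\]
As usual, $Q$ is closed in the $K$-stable open set
$X_\theta\setminus(\overline{Q}\setminus Q)$, and $i^{-1}\ms{D}$-modules such as
$\ms{N}$ are regarded as $\ms{D}$-modules on that open set.

\subsection{Inverse Image}

The inverse image $p^\circ\ms{F}$ of a $\ms{D}$-module is $p^*\ms{F}$, with
$\fr{g}$ acting by the Leibniz rule. The map $p$ is a locally trivial fibration
whose fiber is a flag variety, and the structure sheaf of a flag variety has
cohomology $\CC$, in degree $0$. Hence $p^\circ$ is exact, and
$\ms{F}\simeq\RD p_*p^*\ms{F}$ for every quasi-coherent $\ms{F}$. Thus
pull-back of sections gives natural isomorphisms
\begin{equation}\label{pull}
\mathrm{H}^n(X_\theta,\ms{F})\simeq\mathrm{H}^n(X,p^\circ\ms{F}),
\end{equation}
compatible with the actions of $\fr{g}$ and $K$.

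\section{The Zuckerman Functor as a de Rham Complex}

\subsection{Flat Homogeneous Bundles}

Let $H\subset K$ be a closed subgroup with Lie algebra $\fr{h}$, and put
$Y=K/H$. An algebraic $H$-module $V$ defines a sheaf $\ms{L}_Y(V)$. Its
sections over $U\subset Y$ are the regular functions $F:\tilde U\to V$ on the
preimage of $U$ in $K$ which satisfy $F(kh)=h^{-1}F(k)$. The group $K$ acts by
left translation. The functor $\ms{L}_Y$ is an equivalence onto the category of
$K$-equivariant quasi-coherent $\ms{O}_Y$-modules. It respects tensor products,
and its inverse is the geometric fiber at the base point.

Now let $V$ be an $(\cl{A},H)$-module. The formula
$(aF)(k)=(k^{-1}\cdot a)F(k)$ defines the unique $\ms{O}_Y$-linear,
$K$-equivariant action of $\cl{A}$ on $\ms{L}_Y(V)$ which induces the given
action on the fiber. Also, $\ms{O}_K(\tilde U)\otimes V$ is a
$(\fr{k},H)$-module under right translation $R$ tensored with the action on
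$V$. Its relative Chevalley--Eilenberg complex
\begin{equation}\label{ce}
\Hom_H\bigl(\wedge^\bullet(\fr{k}/\fr{h}),\,\ms{O}_K(\tilde U)\otimes V\bigr)
\end{equation}
is the complex of sections over $U$ of the de Rham complex
\[
\DR_Y(V)=\Omega_Y^\bullet\otimes_{\ms{O}_Y}\ms{L}_Y(V)
\]
of the flat connection $(\nabla F)(\eta)=R_\eta F+\eta\circ F$, $\eta\in\fr{k}$.

Write $\nabla_\xi$ and $\iota_\xi$ for covariant differentiation and
contraction along the vector field by which $\xi\in\fr{k}$ acts on $\ms{O}_Y$.
At $k\in K$ this vector field lifts to $-R_\eta$, where $\eta=\Ad(k^{-1})\xi$.
So
\[
(\nabla_\xi F)(k)=-(R_\eta F)(k)-\eta F(k)
=(d\nu(\xi)F)(k)-(\pi(\xi)F)(k),
\]
that is,
\begin{equation}\label{key}
\nabla_\xi=\omega(\xi)\quad\text{on }\ms{L}_Y(V).
\end{equation}
These vector fields span the tangent sheaf of $Y$, so $\nabla$ commutes with
$\cl{A}$. It is clearly $K$-invariant. Cartan's formula
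$d\iota_\xi+\iota_\xi d=\mathrm{Lie}_\xi\otimes1+1\otimes\nabla_\xi$ now becomes
\eqref{cartan}. Thus $\DR_Y(V)$ is an equivariant complex.

For $U=Y$, the complex \eqref{ce} with these actions and contractions is the
explicit complex of \cite{p}, after the substitution $k\mapsto k^{-1}$. We can
therefore state the known formula as follows.

\begin{thm}[{\cite[\S 3]{p}; \cite{dv}, \cite[Theorem 1.6]{mp}}]\label{formula}
Let $H$ be a reductive closed subgroup of $K$ and let $V$ be an
$(\cl{A},H)$-module. Then $\Geq_{K,H}(V)\simeq\G(K/H,\DR_{K/H}(V))$ in
$\mathrm{D}(\cl{A},K)$, and the $n$th cohomology of this complex is
$\RD^n\G_{K,H}(V)$.
\end{thm}

\subsection{Passage to a Levi Factor}

The stabilizer $S$ need not be reductive. Choose a Levi factor $L\subset S$,
and let $q:K/L\to K/S$ be the projection. The variety $K/L$ is affine because
$L$ is reductive, so $q$ is an affine morphism. Its fiber $S/L$ is isomorphic
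to the unipotent radical of $S$, hence to an affine space.

\begin{lem}\label{poincare}
For every $(\cl{A},S)$-module $V$, pull-back of forms
\[
\DR_{K/S}(V)\to q_*\DR_{K/L}(V)
\]
is a quasi-isomorphism of equivariant complexes.
\end{lem}

\begin{proof}
In terms of \eqref{ce} the map is an inclusion of cochains, so it preserves all
the structure. Filter both complexes by the number of differentials that come
from $K/S$. Since $q$ is affine, the map on the $a$th graded pieces is, up to a
shift, $\Omega^a_{K/S}\otimes\ms{L}_{K/S}(V)$ tensored with
\[
\ms{O}_{K/S}\to q_*\Omega_q^\bullet ,
\]
where $\Omega^\bullet_q$ is the relative de Rham complex. This is a map of
$\ms{O}_{K/S}$-linear complexes of equivariant sheaves, so it may be tested on
the fiber at the base point. There it is $\CC\to\G(S/L,\Omega^\bullet_{S/L})$,
which is a quasi-isomorphism by the Poincar\'e lemma for polynomial forms. It
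remains one after tensoring with a vector space.
\end{proof}

\begin{prop}\label{zuck}
For every $(\cl{A},S)$-module $V$ we have
\[
\Geq_{K,S}(V)\simeq\G(K/L,\DR_{K/L}(V)),
\]
and the $n$th cohomology of this complex is $\RD^n\G_{K,S}(V)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{poincare} and Theorem \ref{formula} with $S$ in the role of
$K$. They give $V\simeq\Geq_{S,L}(V)$ and $V\simeq\RD\G_{S,L}(V)$. Hence,
naturally in $W\in\mathrm{D}(\cl{A},K)$,
\[
\Hom_{\mathrm{D}(\cl{A},S)}(W,V)\simeq\Hom_{\mathrm{D}(\cl{A},L)}(W,V)
\simeq\Hom_{\mathrm{D}(\cl{A},K)}(W,\Geq_{K,L}(V)),
\]
which says that $\Geq_{K,S}(V)\simeq\Geq_{K,L}(V)$. Similarly,
$\G_{K,L}=\G_{K,S}\circ\G_{S,L}$, and $\G_{S,L}$ preserves injectives because
its left adjoint is exact. So $\RD^n\G_{K,S}(V)\simeq\RD^n\G_{K,L}(V)$. Now use
Theorem \ref{formula} for $L\subset K$.
\end{proof}

\section{Cohomology of Standard Modules}

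\subsection{The Verma Module as a Fiber}

Let the local ring $\ms{O}_x$ act on $Z$ by evaluation at $x$, and let
$\ms{D}_x$ be the stalk of $\ms{D}$.

\begin{lem}\label{fiber}
The map $u\otimes z\mapsto u\otimes z$ is an isomorphism
$M\to\ms{D}_x\otimes_{\ms{O}_x}Z$ which commutes with $\fr{g}$ and $S$. In
particular, $M$ is an $(\cl{A},S)$-module.
\end{lem}

\begin{proof}
Choose $\eta_1,\dots,\eta_r\in\fr{g}$ projecting to a basis of $\fr{g}/\fr{p}$.
Their vector fields form a frame of $\ms{T}$ near $x$. For $\xi\in\fr{p}$, the
relations in \S\ref{defs} give
\[
\xi=\sum_j f_j\eta_j+g=\sum_j\eta_jf_j-\sum_j\eta_j(f_j)+g
\quad\text{in }\ms{D}_x,
\]
with $f_j(x)=0$ and $g(x)=\mu(\xi)$. Taking the bracket of vector fields at
$x$, we find $[\xi,\eta_l]\equiv-\sum_j\eta_l(f_j)(x)\,\eta_j$ modulo $\fr{p}$.
Hence $-\sum_j\eta_j(f_j)(x)$ is the trace of $\xi$ on $\fr{g}/\fr{p}$, and
\[
\xi\otimes z=\bigl(\mu(\xi)+\mathrm{tr}_{\fr{g}/\fr{p}}(\xi)\bigr)\otimes z
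=1\otimes\xi z .
\]
So the map is well defined, and it is evidently equivariant. It is bijective
because the ordered monomials in the $\eta_j$ form a basis both of
$\cl{U}(\fr{g})$ as a right $\cl{U}(\fr{p})$-module and of $\ms{D}_x$ as a
right $\ms{O}_x$-module.
\end{proof}

Let $Y$ be either $Q=K/S$ or $K/L$, and let $f:Y\to X_\theta$ be the orbit map
through $x$. The sheaf $f^{-1}\ms{D}\otimes_{f^{-1}\ms{O}}\ms{L}_Y(Z)$ is an
equivariant quasi-coherent $\ms{O}_Y$-module, with functions acting on the
second factor. Left multiplication by $\cl{A}$ is $\ms{O}_Y$-linear and
$K$-equivariant, and the fiber at the base point is $M$ by Lemma \ref{fiber}.
Therefore this sheaf is $\ms{L}_Y(M)$, and
\begin{equation}\label{terms}
\DR^n_Y(M)=f^{-1}\ms{D}\otimes_{f^{-1}\ms{O}}
\bigl(\Omega^n_Y\otimes\ms{L}_Y(Z)\bigr).
\end{equation}
On these sheaves
\begin{equation}\label{omega}
\omega(\xi)(D\otimes e)=[\xi,D]\otimes e+D\otimes\xi e-\xi D\otimes e
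=D\otimes\xi e-D\xi\otimes e .
\end{equation}
By \eqref{key} and \eqref{omega}, the connection commutes with left
multiplication by all of $f^{-1}\ms{D}$. So $\DR_Y(M)$ is an equivariant
complex of $f^{-1}\ms{D}$-modules. The pull-back map of Lemma \ref{poincare} is
$D\otimes e\mapsto D\otimes q^*e$, so it is $i^{-1}\ms{D}$-linear. Since
$\ms{D}$ is locally free as a right $\ms{O}$-module, the direct image of
\eqref{terms} is $\ms{D}\otimes_{\ms{O}}f_*(\Omega^n_Y\otimes\ms{L}_Y(Z))$, a
weakly equivariant quasi-coherent $\ms{D}$-module.

\subsection{Resolution of the Standard Sheaf}

\begin{prop}\label{res}
There is a quasi-isomorphism $\DR_Q(M)[d_Q]\to\ms{N}$ of equivariant complexes
of $i^{-1}\ms{D}$-modules.
\end{prop}

\begin{proof}
We have $\ms{L}_Q(Z)=i^*{\wedge^{\mathrm{top}}}\ms{T}\otimes\tau$. So by
\eqref{terms} the top term of $\DR_Q(M)$ is $\ms{B}\otimes_{\ms{O}_Q}\tau$, and
it maps onto $\ms{N}$. The term below it is locally spanned by the sections
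$\iota_\xi(b\otimes t)$, with $\xi\in\fr{k}$, $b\in\ms{B}$ and $t\in\tau$. By
\eqref{cartan}, \eqref{omega} and \eqref{right},
\[
d\iota_\xi(b\otimes t)=\omega(\xi)(b\otimes t)=b\otimes\xi t-b\xi\otimes t .
\]
Since $\ms{O}_Q$ and $\fr{k}$ generate $\ms{D}^i$, the cokernel of the last
differential is $\ms{B}\otimes_{\ms{D}^i}\tau=\ms{N}$. The resulting map to
$\ms{N}$ commutes with the $\iota_\xi$ for reasons of degree.

It remains to prove exactness in degrees below $d_Q$. Filter the complex by
using $F_{m+n}\ms{D}$ in the $n$th term \eqref{terms}. This filtration is
exhaustive and bounded below. By \eqref{key} and \eqref{omega}, the associated
graded complex is
\[
\Sym(i^*\ms{T})\otimes\Omega_Q^\bullet\otimes\ms{L}_Q(Z),
\quad\text{with differential}\quad
-\sum_j v_j\otimes(v_j^*\wedge\,\cdot\,)\otimes1,
\]
where $v_1,\dots,v_{d_Q}$ is a local frame of the tangent sheaf of $Q$. The
$v_j$ are part of a frame of $i^*\ms{T}$. So this is the Koszul complex of a
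regular sequence, and it is exact below the top degree.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f=i\circ q:K/L\to X_\theta$. Proposition \ref{res} and Lemma
\ref{poincare} give quasi-isomorphisms of equivariant complexes
\[
\ms{N}\longleftarrow\DR_Q(M)[d_Q]\longrightarrow q_*\DR_{K/L}(M)[d_Q].
\]
Each term $\ms{G}$ of $\DR_{K/L}(M)$ is a quasi-coherent sheaf on the affine
variety $K/L$, so it is acyclic for $q_*$, $f_*$ and $\G$. By the Leray
spectral sequence, $q_*\ms{G}$ is acyclic for $i_*$ and $f_*\ms{G}$ is acyclic
for $\G$. (Acyclicity depends only on the underlying sheaf of abelian groups.)
The first fact shows that $i_+\tau$ is represented by the bounded equivariant
complex
\[
\ms{C}=f_*\DR_{K/L}(M)[d_Q].
\]
The second, with \eqref{pull}, shows that $p^\circ\ms{C}$ has $\G$-acyclic
terms and the same global sections as $\ms{C}$. Hence, by Proposition
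\ref{zuck},
\[
\RD\G(X,p^\circ i_+\tau)\simeq\G(X_\theta,\ms{C})
=\G(K/L,\DR_{K/L}(M))[d_Q]\simeq\Geq_{K,S}(M)[d_Q]
\]
in $\mathrm{D^b}(\cl{A},K)$. This is \eqref{iso}.

The canonical truncations of $p^\circ\ms{C}$ form a finite filtration by
equivariant subcomplexes. Since $p^\circ$ is exact, its graded pieces are
quasi-isomorphic to the complexes $p^\circ\RD^bi_+\tau[-b]$. Applying $\RD\G$
gives a convergent spectral sequence of $(\cl{A},K)$-modules with
$E_2^{a,b}=\mathrm{H}^a(X,p^\circ\RD^bi_+\tau)$. By \eqref{iso} and Proposition
\ref{zuck}, it converges to $\RD^{d_Q+a+b}\G_{K,S}(M)$. This is \eqref{ss}.
\end{proof}

The usual special cases follow, including the duality theorem of \cite{hmsw}.

\begin{cor}
If $Q$ is affinely embedded, then
$\mathrm{H}^n(X,p^\circ i_+\tau)\simeq\RD^{d_Q+n}\G_{K,S}(M)$ for all $n$. If
$\lambda-\rho_\theta$ is anti-dominant, then
$\G(X,p^\circ\RD^ni_+\tau)\simeq\RD^{d_Q+n}\G_{K,S}(M)$ for all $n$.
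\end{cor}

\begin{proof}
In the first case $i_+$ is exact, so \eqref{ss} has a single row. In the second
it has a single column, by the vanishing theorem of \cite{bb}.
\end{proof}

Finally, the reductivity hypothesis in Theorem \ref{formula} cannot be dropped,
which is why we passed from $S$ to $L$. Take $K=\mathrm{SL}_2$,
$Q=X=\mathbb{P}^1$ and $\tau=\Omega^1_X$. Then both sides of \eqref{iso} have
nonzero cohomology in degree $1$, whereas $\G(Q,\DR_Q(M))[1]$ is concentrated
in degrees $-1$ and $0$.

\begin{thebibliography}{10}

\bibitem{bb} A. Beilinson and J. Bernstein,
\emph{Localisation de $\fr{g}$-modules},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 15--18.

\bibitem{bl} J. Bernstein and V. Lunts,
\emph{Localization for derived categories of $(\fr{g},K)$-modules},
J. Amer. Math. Soc. \textbf{8} (1995), 819--856.

\bibitem{c} J.-T. Chang,
\emph{Remarks on localization and standard modules: the duality theorem on a
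generalized flag variety},
Proc. Amer. Math. Soc. \textbf{117} (1993), 585--591.

\bibitem{dv} M. Duflo and M. Vergne,
\emph{Sur le foncteur de Zuckerman},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 467--469.

\bibitem{hmsw} H. Hecht, D. Mili\v ci\'c, W. Schmid and J. A. Wolf,
\emph{Localization and standard modules for real semisimple Lie groups I: The
duality theorem}, Invent. Math. \textbf{90} (1987), 297--332.

\bibitem{htt} R. Hotta, K. Takeuchi and T. Tanisaki,
\emph{$D$-modules, perverse sheaves, and representation theory},
Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem{k} S. N. Kitchen,
\emph{Cohomology of standard modules on partial flag varieties},
Represent. Theory \textbf{16} (2012), 317--344. Numbering follows
arXiv:1101.3024.

\bibitem{mp} D. Mili\v ci\'c and P. Pand\v zi\'c,
\emph{Equivariant derived categories, Zuckerman functors and localization},
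Geometry and representation theory of real and $p$-adic groups,
Progr. Math. \textbf{158}, Birkh\"auser, 1998, 209--242.

\bibitem{o} Y. Oshima,
\emph{Localization of cohomological induction},
Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 361--391; arXiv:1207.6315.

\bibitem{p} P. Pand\v zi\'c,
\emph{Zuckerman functors between equivariant derived categories},
Trans. Amer. Math. Soc. \textbf{359} (2007), 2191--2220. Numbering follows the
preprint \emph{Equivariant analogues of Zuckerman functors},
arXiv:math/0401106.

\end{thebibliography}

\end{document}
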